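\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\hfill\rule{.09in}{.10in}\medskip}

\begin{document}

\title{Singularities of solutions to the Dirichlet problem with polynomial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all bounded plane domains for which the solution of the
Dirichlet problem with any polynomial data has a single-valued
harmonic continuation across the boundary to the whole plane, apart
from a set of zero capacity. They are the M\"obius images of ellipses
and of annuli. It follows that ellipses are the only domains for which
all these solutions are rational, or even meromorphic.
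\\ \\
{\bf 2020 MSC.} Primary 31A25, 30B40; Secondary 30C85, 30E10.
\end{abstract}

\section{The Dirichlet problem and the continuation of its solutions}

Let $G$ be a bounded domain in the complex plane, with boundary $L$.
We assume no regularity of $L$. Given a polynomial $h(z,w)$ with
complex coefficients, consider the Dirichlet problem
\begin{align} \label{1.1}
\Delta u=0 \quad\mbox{in } G, \qquad u(z)=h(z,\bar z) \quad\mbox{on } L.
\end{align}
If $L$ is an ellipse (circles are always included), then $u$ is a
harmonic polynomial. Khavinson and Shapiro \cite{KS} conjectured that
this property characterizes ellipses, and ellipsoids in higher
dimensions. Partial results were obtained by Render \cite{Re},
Khavinson and Stylianopoulos \cite{KSt} and Tikaradze \cite{Ti}, among
others. The planar conjecture was recently proved by Shao and Zhan
\cite{SZ}.
\\ \\
\noindent{\bf Theorem SZ} {\it Let $G$ be bounded by finitely many
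disjoint Jordan curves. If \eqref{1.1} has a polynomial solution for
every polynomial $h$, then $L$ is an ellipse.}
\\

This theorem does not say what happens to the solutions outside of
other domains, or even whether they have any singularities. The search
for such singularities goes back to Ebenfelt \cite{Eb} and to Hansen and
Shapiro \cite{HS}, and was continued by Render \cite{Re} and Lundberg
\cite{Lu}; see the survey \cite{KL}. Those papers treat particular
classes of boundaries. We consider an arbitrary domain, and decide when
the solutions can be continued without branching past a small set of
singularities. Recall that a closed set is polar if its compact subsets
have zero logarithmic capacity \cite{Ra}.

\begin{theorem} \label{thm1.1}
The following conditions are equivalent for a bounded domain $G$:
\begin{enumerate}
\item For every polynomial $h$ there are a closed polar set
$E_h\subset\C\setminus\ov G$ and a harmonic function $u_h$ in
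$\C\setminus E_h$ that solves \eqref{1.1}.

\item There is a closed countable set $E\subset\C\setminus\ov G$, with at
most two limit points, such that \eqref{1.1} has a solution harmonic in
$\C\setminus E$ for every entire function $h(z,w)$.

\item $G$ is the image under a M\"obius transformation of the interior of
an ellipse, or of an annulus $\{1/r<|z|<r\},\ 1<r<\infty$.
\end{enumerate}
\end{theorem}

The set $E_h$ may depend on $h$, and there is no restriction on the
growth of $u_h$ near $E_h$ or at infinity. Polar sets cannot be replaced
by sets of Hausdorff dimension less than a given $\varepsilon>0$, as an
example at the end of Section 3.1 shows.

We use continuation by reflection, as did Pritsker \cite{Pr}, who estimated the
convergence of Julia polynomials by continuing a conformal mapping
through reflection in the boundary arcs. He represented the continued
function by Cauchy kernels with poles beyond the boundary, and split the
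representation into a small part and a part that is easy to
approximate. If $L$ is analytic and $\sigma$ is the reflection in $L$, then
the corresponding continuation for \eqref{1.1} is the classical formula
\begin{align} \label{1.2}
u(z)=h\big(z,\ov{\sigma(z)}\big)+h\big(\sigma(z),\bar z\big)-u(\sigma(z)).
\end{align}
One reflection is enough in \cite{Pr}, whereas we repeat it
indefinitely. We show that condition {\it 1} forces $\sigma$ to extend to
a single-valued map. If this map covers the exterior points at least
twice, then its backward orbits give a nontrivial series of Cauchy
kernels that vanishes near infinity. Splitting the series into a small
tail and a rational function, we see that this is impossible. The
remaining maps $\sigma$ belong to the domains listed in {\it 3}.

Several ideas are borrowed. The chains of reflected points are
the ``lightning bolts'' of \cite{HS} and \cite{Lu}, where closed bolts
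serve as obstructions to continuation. Our bolts are infinite, and
the main new step is a capacity argument that keeps them away from all
singularities (Lemma \ref{lem6}). Iteration of the reflection was used
by Lee and Makarov \cite{LM} for quadrature domains. Estimating inverse
branches by area is familiar from complex dynamics \cite{Ly}. Lemma
\ref{lem5} is a version of the valence theorem of Heins \cite{He}, and
Lemma \ref{lem7} is the uniqueness theorem of Beurling \cite{Be}, stated
for double poles. We include proofs of both.

\section{Domains with rational and meromorphic solutions}

The next class of solutions after polynomials is that of rational
functions. Bell, Ebenfelt, Khavinson and Shapiro \cite{BEKS}
characterized the disk by the property that all rational data have
rational solutions; see also Ebenfelt and Viscardi \cite{EV}. Tikaradze
\cite{Ti} obtained the disk from the polynomial data together with one
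function $1/(z-a),\ a\in G$. The presence of a pole in $G$ is essential
for these characterizations, as the ellipse shows. Domains with rational
solutions for polynomial data alone are also considered in \cite{Ti},
but to our knowledge their description has remained open. It is
contained in the following result.

\begin{theorem} \label{thm2.1}
Let $G$ be a bounded domain.
\begin{enumerate}
\item[(a)] Condition 1 of Theorem \ref{thm1.1} holds with sets $E_h$
that have no finite limit points if and only if $G$ is the interior of an
ellipse or the region between two concentric circles.

\item[(b)] Suppose that, for every polynomial $h$, problem \eqref{1.1}
has a solution $F(z)+H(\bar z)$, regular on $\ov G$, where $F$ and $H$ are
meromorphic in $\C$. Then $G$ is the interior of an ellipse. In
particular, this is true if all solutions are rational functions of $x$
and $y$ without singularities on $\ov G$.
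\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem SZ remains valid when the solutions are
allowed to have poles and arbitrary growth, and no assumption on the
boundary is needed. Note that the singularities in (a) are those of
single-valued functions, so that branch points are not admitted.

There is also a consequence for the rates of approximation. Let $e_n(h)$
be the error of the best uniform approximation to $h(z,\bar z)$ on $L$ by
harmonic polynomials of degree at most $n$.

\begin{theorem} \label{thm2.2}
If a bounded domain $G$ is not the interior of an ellipse, then there is
a polynomial $h$ such that $\limsup_{n\to\infty} e_n(h)^{1/n}>0.$
\end{theorem}

Our arguments are two-dimensional, and give no information about the
conjecture of \cite{KS} in higher dimensions.

\section{Proofs}

\subsection{Proofs of the results from Section 1}

We write $A^*:=\{\bar z:z\in A\}$, and denote by
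$\D(\chi):=\int|\nabla\chi|^2\,dx\,dy$ the Dirichlet integral of $\chi$ over
its domain of definition. Note that
$\D(\min(\chi,\psi))\le\D(\chi)+\D(\psi)$.

The following facts of potential theory are standard. A closed polar set
has zero area, does not separate any domain, and is removable for bounded
analytic functions. Its preimage under a nonconstant analytic function
is polar. If a domain $W\subset\C$ has polar complement, then for every
compact $K\subset W$ and every $\varepsilon>0$ there is a Lipschitz
function $\chi:\C\to[0,1]$, with compact support in $W$, such that
\begin{align} \label{3.1}
\chi=1 \quad\mbox{on } K, \qquad \D(\chi)<\varepsilon.
\end{align}
Conversely, if such functions exist for one $K$ with interior points and
all $\varepsilon>0$, then $\C\setminus W$ is polar.

Condition {\it 1} of Theorem \ref{thm1.1} is assumed from here through
Lemma \ref{lem6}. Let $E_1,E_2,\ldots$ be the sets $E_h$ for the monomials.
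By linearity, we may suppose that every $E_h$ is a finite union of these
sets. Put $W:=\C\setminus(E_{zw}\cup E_{zw^2})$. The function
\[
\rho(z):=|z|^2-u_{zw}(z)
\]
is real valued and real analytic in $W$. It vanishes on $L$ and satisfies
$\Delta\rho=4$, so that $\rho<0$ in $G$. Define the analytic functions and
the analytic differential form
\[
f_h(z):=\frac{\partial u_h}{\partial z}(z),\quad
g_h(w):=\frac{\partial u_h}{\partial \bar z}(\bar w),\quad
\eta_h:=dh-f_h(z)\,dz-g_h(w)\,dw.
\]
On the plane $w=\bar z$ we have $\eta_h=d\big(h(z,\bar z)-u_h(z)\big)$.

The form $\eta_{zw}\wedge\eta_{zw^2}$ does not vanish identically in
$W\times W^*$. Indeed, let $t\in(\min_{\ov G}\rho,0)$ be a regular value of
$\rho$, and let $\gamma\subset G$ be a component of $\{\rho=t\}$, which is a
smooth closed curve. If the form vanished, then we would have
$z\bar z^2-u_{zw^2}=\kappa(\rho)$ near $\gamma$, with a smooth function
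$\kappa$. Applying $\partial^2/\partial z\partial\bar z$ gives
$2\bar z=\kappa'(t)+\kappa''(t)|\partial\rho/\partial z|^2$ on $\gamma$. Then
$\gamma$ would lie on a straight line, which is absurd.

Let $X$ be the union of all irreducible analytic curves in $W\times W^*$ on
which neither $z$ nor $w$ is constant, and along which every $\eta_h$
vanishes wherever it is defined. These curves are components of the zero
set of $\eta_{zw}\wedge\eta_{zw^2}$. Hence $X$ is a closed analytic subset
of $W\times W^*$. Since polar sets do not separate, it is enough to check
the vanishing of $\eta_h$ along a small arc of such a curve. In
particular, $X$ contains the local complexification of every analytic arc
of $L$.

The conjugate of a solution solves \eqref{1.1} with the conjugate data.
Therefore $X$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$, and
\[
z\sim z' \quad\Longleftrightarrow\quad (z,\ov{z'})\in X
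\]
is a symmetric relation on $W$. A sequence $z_0\sim z_1\sim\dots\sim z_n$ is
called a {\it chain} of length $n$. It is called a {\it bolt} if
$z_{k-1}\neq z_{k+1}$ for $0<k<n$. We associate with a chain the numbers
$\zeta_k$ and the points $p_k\in X$ given by
\[
\zeta_k:=z_k,\ \ p_k:=(\zeta_k,\zeta_{k+1})\ \ (k \mbox{ even}),\qquad
\zeta_k:=\bar z_k,\ \ p_k:=(\zeta_{k+1},\zeta_k)\ \ (k \mbox{ odd}).
\]

Every chain is the member $t=0$ of an {\it analytic family} of chains, in
which all $\zeta_k(t)$ are nonconstant analytic functions near $t=0$. To
see this, suppose that $\zeta_0(t),\ldots,\zeta_k(t)$ are constructed.
Parametrize a branch of $X$ at $p_k$ so that the relevant coordinate is
$\zeta_k(0)+s^m$. After replacing $t$ by $t^m$, we can solve
$\zeta_k(t)=\zeta_k(0)+s^m$ by an analytic function $s(t)$, and the other
coordinate gives $\zeta_{k+1}(t)$. A bolt remains a bolt for small $t$.

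Adding the equations $\eta_h=0$ along an analytic family with alternating
signs, we obtain
\begin{align} \label{3.2}
\frac{d}{dt}\sum_{k=0}^{n-1}(-1)^k h(p_k)=
\left\{
\begin{array}{ll}
f_h(\zeta_0)\zeta_0'-f_h(\zeta_n)\zeta_n',\quad & n \mbox{ even},\\
f_h(\zeta_0)\zeta_0'+g_h(\zeta_n)\zeta_n',\quad & n \mbox{ odd}.
\end{array}
\right.
\end{align}
This holds at first for $t$ outside a polar set, and then by continuity
whenever $z_0(t),z_n(t)\notin E_h$.

\begin{lemma} \label{lem1}
No bolt of positive length has both ends in $G$.
\end{lemma}

\noindent{\bf Proof.} Suppose that there is such a bolt, and include it in
an analytic family. We claim that $\zeta_i\not\equiv\zeta_j$ if $j-i>0$ is
even. Otherwise, choose a pair with $\zeta_i\equiv\zeta_j$ and with the
least even $j-i>0$. Then $j-i\ge4$, the maps $p_i,\ldots,p_{j-1}$ are
distinct, and the summation that led to \eqref{3.2} gives
\[
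\frac{d}{dt}\sum_{k=i}^{j-1}(-1)^k h(p_k)=0
\]
for all $h$. This is impossible at any $t$ where these points are distinct
and $p_i'\neq0$, because the differentials of a polynomial can be
prescribed at finitely many points. The claim follows.

We can thus fix a small $t$ such that $p_0,\ldots,p_{n-1}$ are distinct,
$p_0'\neq 0$, and $z_0,z_n\in G$. Let $\Gamma:=\{(z,\bar z):z\in L\}$. By the
maximum principle and the interior gradient estimate, the right side of
\eqref{3.2} is bounded by $c\max_\Gamma|h|$, where $c$ is independent of $h$.
The set $\Gamma$ is polynomially convex, being a compact subset of the plane
$w=\bar z$, and $p_0\notin\Gamma$. Choose a polynomial $q$ with
$q(p_0)=1>\max_\Gamma|q|$. Choose also a polynomial $Q$ that vanishes to the
second order at $p_1,\ldots,p_{n-1}$, and satisfies $Q(p_0)=0$ and
$dQ(p_0)p_0'=1$. For $h=q^mQ$, the left side of \eqref{3.2} equals $1$, while
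the right side tends to $0$ as $m\to\infty$. \db

\begin{lemma} \label{lem2}
The boundary $L$ consists of finitely many disjoint analytic Jordan curves,
and $G$ lies on one side of each of them.
\end{lemma}

\noindent{\bf Proof.} In a neighborhood of $a\in L$, the domain $G$ is a
union of components of $\{\rho<0\}$. Hence it suffices to show that
$\nabla\rho(a)\neq0$. Assume the contrary. In suitable coordinates
$z=a+e^{i\alpha}(x+iy)$ we have $\rho=Ax^2+By^2+\cdots$, where $A+B=2$ and
$A\le0$. By the Weierstrass preparation theorem, $\rho$ is a positive
multiple of
\[
(y-b(x))^2-v(x),
\]
where $b$ and $v$ are real analytic and $O(x^2)$. After a rotation by $\pi$
if necessary, $G$ contains the horn $|y-b(x)|<\sqrt{v(x)},\ 0<x<x_0$. Here
$v(x)=cx^m+\cdots$ with $c>0$ and $m\ge2$. Both sides of the horn lie in $L$.

Let $Z$ be the germ at $(a,\bar a)$ of the complex curve $\rho=0$. It has
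one branch for odd $m$ and two branches for even $m$, and each branch
contains a side of the horn. Since $B-A\neq0$, both projections $z$ and $w$
are two-sheeted on $Z$. Thus $Z\subset X$. On the normalization of $Z$, which
consists of one or two disks, let $J_z$ and $J_w$ be the involutions that
interchange the sheets of $z$ and of $w$. Away from the centers, $J_z$
changes $w$ and $J_w$ changes $z$. Hence $\tau:=J_z\circ J_w$ is not the
identity on any of the disks, and each of its orbits, other than a center,
defines a bolt by
\[
(z_{2j},\bar z_{2j+1})=\tau^j(p).
\]
For odd $m$, both involutions have derivative $-1$ at the center, so that
$\tau$ has multiplier $1$. For even $m$, the branches are the graphs
$w=S_1(z)$ and $w=S_2(z)$ of the Schwarz functions \cite{Da} of two analytic
arcs. In this case $\tau=S_2^{-1}\circ S_1$ on the first branch. Its
multiplier has modulus $1$, and is equal to $1$ if $m\ge4$, since the arcs
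are then tangent.

Let $m=2$. The horn is then a curvilinear sector of positive angle. Fix
$j\ge1$ such that the multiplier of $\tau^j$ is sufficiently close to $1$.
If $z_0$ lies on the bisector near $a$, then $z_0,z_{2j}\in G$, contrary to
Lemma \ref{lem1}.

Let $m\ge3$. Then $\tau(s)=s+c's^{\nu+1}+\cdots$ in a local parameter, with
$c'\neq0$ and $\nu\ge1$. By the Leau--Fatou flower theorem
\cite[\S10]{Mi}, there is a point $s\neq0$, common to an attracting and a
repelling petal, whose two-sided orbit stays near $0$ and satisfies
$\tau^j(s)=O(|j|^{-1/\nu})$ as $j\to\pm\infty$. We obtain a bolt
$\{z_k\}_{k\in\Z}$ with
\[
z_k\neq a,\qquad \lim_{k\to\pm\infty}z_k=a,\qquad
\sum_{j\in\Z}|z_{2j}-z_{2j+2}|<\infty.
\]
The points $w_j:=\bar z_{2j+1}$ are distinct. Indeed, as both projections
are two-sheeted, a repetition would make the bolt periodic.

Take $h=zP(w)$, where $P$ is a polynomial, and write $u_h=F(z)+H(\bar z)$
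near $a$, with analytic $F$ and $H$. Then $zP(w)=F(z)+H(w)$ on $Z$, whence
$F(z_{2j})-F(z_{2j+2})=(z_{2j}-z_{2j+2})P(w_j)$. Summation gives
\[
\sum_{j\in\Z}(z_{2j}-z_{2j+2})P(w_j)=0.
\]
By Runge's theorem, polynomials approximate the characteristic function of
$\{w_0\}$ uniformly on the compact set $\{w_j\}\cup\{\bar a\}$. Hence
$z_0=z_2$, a contradiction. \db

We can now fix a neighborhood $N\subset W$ of $L$, consisting of disjoint
ring domains, in which the reflection $\sigma_0$ in $L$ is an anti-analytic
involution that interchanges $N\cap G$ and $N\setminus\ov G$. Note that
$z\sim\sigma_0(z)$ in $N$. The next lemma continues this reflection.

\begin{lemma} \label{lem3}
There are a domain $U$, with $G\cup N\subset U\subset W$, and a continuous
map $\sigma:U\to U$ with the following properties:
\begin{enumerate}
\item[(i)] $\sigma$ is the identity on $\ov G$, and $\sigma=\sigma_0$ on
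$N\setminus G$.
\item[(ii)] In $V:=U\setminus\ov G$, the map $\sigma$ is anti-analytic and
nowhere locally constant, and $z\sim\sigma(z)$.
\item[(iii)] Every orbit of $\sigma$ reaches $\ov G$.
\item[(iv)] If $C\subset W$ and $K\subset U$ are compact, then so is
$C\cap\sigma^{-1}(K)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Let $U'\supset G\cup N$ be the set of points joined to
$\ov G$ by a chain. For $z\in U'\setminus\ov G$, a shortest such chain is a
bolt $z=z_0,\ldots,z_n$ of which only the last point belongs to $\ov G$.
There is only one bolt with this property. Otherwise, joining two of them
at the place where they separate, we get a bolt of length at least $2$ with
the ends in $\ov G$ and all other points outside $\ov G$. Move it slightly
in an analytic family, so that the ends are not on $L$. If an end now lies
outside $\ov G$, append its image under $\sigma_0$. The result is a bolt
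with both ends in $G$, contrary to Lemma \ref{lem1}.

Set $\sigma(z):=z_1$, and let $\sigma$ be the identity on $\ov G$. Then (i)
and (iii) follow from the uniqueness. Include the bolt of $z$ in an
analytic family. For small $t$, either $z_n(t)\in\ov G$, or we can append
$\sigma_0(z_n(t))\in G$. In both cases $z_0(t)\in U'$ and
$\sigma(z_0(t))=z_1(t)$. Since $z_0(t)$ is an open map, $U'$ is open and
$\sigma$ is continuous at $z$. The identity $\bar\sigma\circ\zeta_0=\zeta_1$
gives (ii). Continuity on $\ov G$ is clear from (i).

Let $U$ be the component of $U'$ that contains $\ov G$, and restrict
$\sigma$ to $U$. Then $\sigma(U)\subset U$ by continuity. To prove (iv),
suppose that $y_j\in C\cap\sigma^{-1}(K)$, $y_j\to y\in C$ and
$\sigma(y_j)\to x\in K$. If $y\notin\ov G$, then $y\sim x$ because $X$ is
closed. Hence $y\in U'$ in any case. As $U$ is closed in $U'$, we have
$y\in U$ and $\sigma(y)=x$. \db

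Let $\Omega_1,\ldots,\Omega_l$ be the components of $\ov\C\setminus\ov G$.
The components of $V$ are the sets $V_i:=U\cap\Omega_i$, since every point
of $V_i$ is joined within $V_i$ to the ring $N\cap\Omega_i$. In what follows,
preimages are counted with multiplicities.

\begin{lemma} \label{lem4}
Let $f:Y\to Z$ be an anti-analytic and nowhere locally constant map between
plane open sets. Suppose that $\chi:Y\to[0,1]$ is continuous, belongs to
$W^{1,2}_{\rm loc}$ and has $\D(\chi)<\infty$, and that $f$ is proper on the
support of $\chi$ in $Y$. Let $\chi_1(x)\ge\chi_2(x)\ge\cdots$ be the values
of $\chi$ on $f^{-1}(x)$, completed by zeros. Then all $\chi_i$ are
continuous, belong to $W^{1,2}_{\rm loc}(Z)$, and
\[
\sum_{i\ge1}\D(\chi_i)\le\D(\chi).
\]
\end{lemma}

\noindent{\bf Proof.} A point $x\in Z$ has finitely many preimages in the
support of $\chi$. If $B$ is a small disk about $x$, then these preimages have
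disjoint neighborhoods that are finite coverings of $B$, branched only over
$x$. By properness, we may assume that $\chi=0$ on the rest of $f^{-1}(B)$.
This proves continuity. Locally in $B\setminus\{x\}$, the $\chi_i$ are
obtained by sorting finitely many functions $\chi\circ\psi_k$, where $\psi_k$
are the branches of $f^{-1}$. Sorting amounts to repeatedly replacing two
functions by their maximum and minimum. Therefore
$\chi_i\in W^{1,2}_{\rm loc}$ there, and
$\sum_i|\nabla\chi_i|^2=\sum_k|\nabla(\chi\circ\psi_k)|^2$ almost everywhere.
The inequality follows from the conformal invariance of $\D$. Isolated
points are removable for bounded functions with finite Dirichlet
integral. \db

\begin{lemma} \label{lem5}
There is $d\in\{1,2,\ldots,\infty\}$ such that $\sigma|_V$ takes every value
in $G$ at most $d$ times, and every value in $V$ at most $d-1$ times.
Equality holds for almost every value in both cases.
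\end{lemma}

\noindent{\bf Proof.} Define $\tilde\sigma$ in $V\cup N$ as $\sigma$ in $V$
and as $\sigma_0$ in $N$. Let $(f,Z)$ be either $(\sigma,V_i)$ or
$(\tilde\sigma,G\cup N)$, and let $Y:=f^{-1}(Z)$. For every compact
$C\subset W$, the map $f:Y\cap C\to Z$ is proper. This follows from Lemma
\ref{lem3}(iv), together with
$\tilde\sigma^{-1}(K)=(\sigma^{-1}(K)\setminus G)\cup\sigma_0(K\setminus G)$
in the second case.

Suppose that some point of $Z$ has at least $m$ preimages. Then every point
of a small disk has at least $m$ preimages in a fixed compact set
$K\subset Y$. Apply Lemma \ref{lem4} to the function $\chi$ of \eqref{3.1}. We
have $\chi_m=1$ on this disk, and $\D(\chi_m)<\varepsilon$. Since $Z$ is
connected, the Poincar\'e inequality shows that $\chi_m\to1$ in
$L^2_{\rm loc}(Z)$ as $\varepsilon\to0$. But $\chi_m=0$ at the points with
fewer than $m$ preimages, so that these points form a set of zero area.

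Thus the number of preimages equals its supremum almost everywhere in $Z$.
Let $d$ be this supremum for $(\tilde\sigma,G\cup N)$. A point of $G$ has the
same preimages under $\tilde\sigma$ and $\sigma|_V$, while a point
$x\in N\cap V_i$ has exactly one more preimage under $\tilde\sigma$, namely
$\sigma_0(x)$. The lemma follows. \db

We denote the iterates of $\sigma$ by $\sigma^k$, and write $|f'|$ for the
linear distortion of an analytic or anti-analytic map $f$.

\begin{lemma} \label{lem6}
Suppose that $d\ge3$. Then there are a compact set $C$, disjoint from all
$E_m$, a number $\theta\in(0,1)$, and distinct points $z_k\in C\cap V,\ k\in\Z$,
such that
\[
\sigma(z_{\pm k})=z_{\pm(k-1)} \quad\mbox{and}\quad
|(\sigma^k)'(z_{\pm k})|\ge c\,\theta^{-k},\qquad k\ge1,
\]
where $c>0$ is independent of $k$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{lem5}, each $V_i$ contains a closed disk
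$B_i$ near which $\sigma^{-1}$ has two univalent branches
$\psi_{i,1},\psi_{i,2}$ with disjoint images in $V$. Denote the mean of $\chi$
over $B_i$ by $\langle\chi\rangle_i$. If $\psi_{i,s}(B_i)\subset V_k$, then
\begin{align} \label{3.3}
\big\langle\,|\chi\circ\psi_{i,s}-\langle\chi\rangle_k|\,\big\rangle_i
\le c_1\D(\chi)^{1/2},\qquad \chi\in W^{1,2}_{\rm loc}(V),
\end{align}
by the Poincar\'e inequality in a smooth relatively compact subdomain of
$V_k$ that contains $B_k$ and $\psi_{i,s}(B_i)$.

Let $\varepsilon>0$. For every $m\ge1$, take a function \eqref{3.1} with
compact support in $W\setminus E_m$, equal to $1$ on $\ov G$, and with
Dirichlet integral less than $2^{-m}\varepsilon$. Let $\beta_j$ be the minimum
of the first $j$ of these functions. The Poincar\'e inequality in a large
disk gives
\begin{align} \label{3.4}
\D(\beta_j)\le\varepsilon,\qquad
\langle1-\beta_j\rangle_i\le c_2\sqrt\varepsilon,
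\end{align}
with $c_2$ independent of $j$ and $\varepsilon$. The intersection $C$ of the
supports of all $\beta_j$ is compact, and is disjoint from all $E_m$.

Using the notation of Lemma \ref{lem4} for the map
$\sigma:\sigma^{-1}(V)\to V$, we define functions in $V$ by
\begin{align} \label{3.5}
\chi^{(0)}:=\beta_1,\qquad
\chi^{(j+1)}:=\min\Big(\beta_{j+1},\ \frac23\big(\chi^{(j)}_1+\chi^{(j)}_2\big)\Big).
\end{align}
That lemma applies at each step, by Lemma \ref{lem3}(iv) and the inequality
$\chi^{(j)}\le\beta_1$. The sequence $\chi^{(j)}$ is nonincreasing, by
induction. Furthermore,
\[
\D(\chi^{(j+1)})\le\varepsilon+\frac89\big(\D(\chi^{(j)}_1)+\D(\chi^{(j)}_2)\big)
\le\varepsilon+\frac89\,\D(\chi^{(j)}),
\]
so that $\D(\chi^{(j)})\le9\varepsilon$ for all $j$.

Fix $\varepsilon$ such that $(c_2+4c_1)\sqrt\varepsilon\le1/4$. We claim that
$\langle\chi^{(j)}\rangle_i\ge3/4$ for all $i$ and $j$. This holds for $j=0$ by
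\eqref{3.4}. On $B_i$ we have
\[
1-\chi^{(j+1)}\le(1-\beta_{j+1})+\frac23\sum_{s=1}^2
\max\Big(0,\ \frac34-\chi^{(j)}\circ\psi_{i,s}\Big).
\]
If the claim is true for $j$, then the mean of the right side is at most
$c_2\sqrt\varepsilon+4c_1\sqrt\varepsilon$, by \eqref{3.3} and \eqref{3.4}.
This proves the claim.

Hence $\chi:=\lim_j\chi^{(j)}$ is positive on a set of positive area, and
it vanishes outside $C$. Every point has only finitely many preimages in the
support of $\beta_1$, so that \eqref{3.5} gives in the limit
\begin{align} \label{3.6}
\chi(x)\le\frac23\sum_{\sigma(y)=x}\chi(y),\qquad x\in V.
\end{align}
Discard the countably many $x\in V$ that are critical values of some
$\sigma^k$, and put
\[
T_k(x):=\sum_{y\in C,\ \sigma^k(y)=x}|(\sigma^k)'(y)|^{-2}.
\]
By a change of variables, the integral of $T_k$ over $V$ does not exceed the
area of $C$. We can therefore fix $x$ such that $\chi(x)>0$ and
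$\sum_k k^{-2}T_k(x)<\infty$.

Construct a random backward orbit $y_0=x,y_1,\ldots$ by choosing $y_{k+1}$
among the preimages $y$ of $y_k$ with probability proportional to $\chi(y)$.
It stays in $C\cap V$. By \eqref{3.6}, each transition has probability at
most $\frac23\chi(y_{k+1})/\chi(y_k)$. Since $y_k$ determines its
predecessors, any given value of $y_k$ has probability at most
$(2/3)^k/\chi(x)$. It follows that
\[
\sum_{k\ge1}k^{-2}(3/2)^k\,|(\sigma^k)'(y_k)|^{-2}
\]
has finite expectation. Thus $|(\sigma^k)'(y_k)|^{-1}=O(\theta^k)$ almost
surely, with $\theta=9/10$. Every single orbit has probability zero, so that
there are two different orbits with this property.

Let $z_0$ be their last common point, and denote their subsequent points by
$z_1,z_2,\ldots$ and $z_{-1},z_{-2},\ldots$. The required estimate follows from
the chain rule. Points with different $|k|$ need different numbers of steps
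to reach $\ov G$, and $z_k\neq z_{-k}$ for $k\ge1$ because $z_1\neq z_{-1}$.
Hence all $z_k$ are distinct. \db

\begin{lemma} \label{lem7}
Let $\{w_k\}_{k\ge1}$ be a bounded sequence of distinct points, and let
$|A_k|+|B_k|=O(e^{-ck})$ for some $c>0$. If
$\sum_k\big(A_kP(w_k)+B_kP'(w_k)\big)=0$ for every polynomial $P$, then all
$B_k$ are zero.
\end{lemma}

\noindent{\bf Proof.} Fix $j$. After a translation, we have $w_j=0$. Set
\[
R_n(z):=\sum_{k=1}^n\left(\frac{A_k}{z-w_k}+\frac{B_k}{(z-w_k)^2}\right).
\]
Call a pair $(n,r)$ admissible if $|w_k|\neq r$ for $k\le n$, and
$|R_n|\le e^{-cn/2}$ on $|z|=r$. Expanding in powers of $1/z$, we see that
the infinite series vanishes for $|z|\ge r_0:=1+\sup_k|w_k|$. Its tail is
$O(e^{-cn})$ there, so that $(n,r_0)$ is admissible for all large $n$.

Define $\delta\in(0,1/3)$ by $\log(1/(3\delta))=1+8\pi^2/c$, and fix
$r_1\in(0,1)$. We claim that if $n$ is even and sufficiently large,
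$r_1\le r\le r_0$, and $(n,r)$ is admissible, then $(n/2,r')$ is admissible for
some $r'\le(1-\delta)r$. Write
\[
r'=r\,\frac{1-y}{1+y},\quad \delta\le y\le\frac13,\qquad
|w_k|=r\,\frac{1-y_k}{1+y_k}\quad\mbox{if } |w_k|<r.
\]
Multiply $R_n$ by the Blaschke product of the disk $|z|<r$ with double zeros
at the points $w_k,\ k\le n$, of this disk. The maximum principle gives
\[
\log|R_n(z)|\le-\frac{cn}{2}+\Phi(y),\quad |z|=r',\qquad
\Phi(y):=2\sum_{k\le n,\ |w_k|<r}\log\left|\frac{y+y_k}{y-y_k}\right|.
\]
Each logarithm is nonnegative, and its integral over $(0,\infty)$ with
respect to $dy/y$ equals $\pi^2/2$. Hence the set where $\Phi>cn/8$ has
logarithmic measure at most $8\pi^2/c$. The set of $y\in[\delta,1/3]$ such that
$\big|r'-|w_k|\big|<n^{-2}$ for some $k\le n$ has logarithmic measure $O(1/n)$,
uniformly in $r$. For large $n$, we can choose $y\in[\delta,1/3]$ outside both
sets. Then
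\[
|R_{n/2}(z)|\le e^{-3cn/8}+O(n^4e^{-cn/2})\le e^{-cn/4},\qquad |z|=r',
\]
which proves the claim.

Start with $(2^m,r_0)$, and apply the claim until the radius is less than
$r_1$. The number of steps is bounded independently of $m$. We obtain admissible
pairs $(n,r)$ with $r<r_1$ and arbitrarily large $n$. Integration of $zR_n(z)$
over $|z|=r$ yields
\[
\Big|\sum_{k\le n,\ |w_k|<r}(A_kw_k+B_k)\Big|\le e^{-cn/2}.
\]
Consequently, $|B_j|\le\sum_{0<|w_k|<r_1}(|A_k|+|B_k|)$, and the right side
tends to $0$ as $r_1\to0$. \db

\noindent{\bf Proof of Theorem \ref{thm1.1}.} It is clear that {\it 2}
implies {\it 1}. We next assume {\it 1} and prove {\it 3}.

We first show that $d\le2$. Otherwise, let $z_k$ be the points of Lemma
\ref{lem6}. The local inverses of $\sigma^{|k|}$ include the chain
$z_{-2n},\ldots,z_{2n}$ in an analytic family with $\zeta_0(t)=z_0+t$. At $t=0$
we have $\zeta_k'\neq0$ and $\zeta_k'=O(\theta^{|k|})$. For $h=zP(w)$, equation
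\eqref{3.2} becomes
\begin{align*}
\sum_{|k|<2n,\ k\ {\rm odd}}\Big((\zeta_{k-1}'-\zeta_{k+1}')P(\zeta_k)
&+(\zeta_{k-1}-\zeta_{k+1})\,\zeta_k'\,P'(\zeta_k)\Big)\\
&=f_h(z_{-2n})\zeta_{-2n}'-f_h(z_{2n})\zeta_{2n}'.
\end{align*}
The function $f_h$ is bounded on $C$, so that the right side tends to $0$ as
$n\to\infty$. Arrange the odd $k$ in the order $1,-1,3,-3,\ldots$, and apply
Lemma \ref{lem7}. It gives $(\zeta_{k-1}-\zeta_{k+1})\zeta_k'=0$, which is
false. Thus $d\le2$.

Next, we show that $\C\setminus U$ is polar. Let $\mathcal A$ be the class of
Lipschitz functions $\varphi:U\to[0,1]$ with compact support that are equal to
$1$ on $\ov G$, and let $I:=\inf_{\mathcal A}\D(\varphi)$. Fix
$\varphi_0\in\mathcal A$ with support $K\subset G\cup N$. If
$\varphi\in\mathcal A$, then $\varphi\circ\sigma=1$ in $G\cup N$. We also have
$\D(\varphi\circ\sigma)\le\D(\varphi)$, since $\sigma$ takes each value in $V$ at
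most once. With $\chi$ from \eqref{3.1}, the function
$\varphi_1:=\min(\varphi\circ\sigma,\chi)$ belongs to $\mathcal A$ by Lemma
\ref{lem3}(iv), and equals $1$ on $K$. Hence, for $0<t<1$,
\[
I\le\D\big((1-t)\varphi_1+t\varphi_0\big)
\le(1-t)^2\big(\D(\varphi)+\varepsilon\big)+t^2\D(\varphi_0).
\]
It follows that $I\le(1-t)^2I+t^2\D(\varphi_0)$. Letting $t\to0$, we obtain
$I=0$, as required.

Thus $\Omega_i\setminus V_i$ is a compact polar subset of $\Omega_i$. Choose
$x\in G$ with exactly $d$ preimages in $V$. Since $d$ is the largest possible
number, all preimages in $V$ of a small disk about $x$ lie in a compact subset
of $V$. Therefore $1/(\bar\sigma-\bar x)$ is bounded near $\Omega_i\setminus V_i$,
and $\bar\sigma$ extends meromorphically to $\Omega_i$. Let $\Psi_i$ be a conformal
mapping of the unit disk onto $\Omega_i$. As in \cite{Da}, the formula
\[
\Psi_i(\xi):=\sigma\big(\Psi_i(1/\bar\xi)\big),\qquad |\xi|>1,
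\]
continues it to a rational function, say of degree $d_i$. This function takes
the values from $G$ only in $|\xi|>1$. Counting the preimages of almost every
point of $G$, we find that
\[
d_1+\dots+d_l=d\le2.
\]

If all $d_i$ are equal to $1$, then $G$ is bounded by one circle or by two
disjoint circles, and {\it 3} holds. Otherwise $l=1$, and $\Psi_1$ has degree
$2$. Let $J$ be the M\"obius involution such that $\Psi_1\circ J=\Psi_1$. Since
$L$ is analytic, $\Psi_1$ is injective and has no critical points in the closed
unit disk. Hence this disk is disjoint from its image under $J$. The two
boundary circles have a unique pair of common symmetric points, which are
interchanged by $J$. After a M\"obius change of $\xi$, these points are $0$ and
$\infty$, $J(\xi)=1/\xi$, and the unit disk becomes $\{|\xi|>r\}$ with $r>1$. Then
$\Psi_1(\xi)=M(\xi+1/\xi)$ for a M\"obius transformation $M$. Thus $G$ is the image
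under $M$ of the interior of an ellipse, and {\it 3} is proved.

It remains to deduce {\it 2} from {\it 3}. For the ellipse
$\{\xi+1/\xi:|\xi|=r\},\ r>1$, the reflection is defined in the whole exterior by
\[
\sigma(\xi+1/\xi)=\bar\xi/r^2+r^2/\bar\xi,\qquad |\xi|\ge r,
\]
and we set $\Lambda:=\{\infty\}$. For the annulus $\{1/r<|z|<r\}$, it is
$r^2/\bar z$ if $|z|\ge r$ and $r^{-2}/\bar z$ if $|z|\le1/r$, and we set
$\Lambda:=\{0,\infty\}$. In both cases, the orbit of every point outside $\Lambda$
reaches the closed domain. Every exterior point has exactly one preimage,
which is simple, and the limit set of its backward orbit is $\Lambda$. We carry
$\sigma$ and $\Lambda$ over to $G$ by the M\"obius transformation. Let $E$ consist
of the finite points of $\Lambda$ and of the backward orbit of $\infty$. If $G$
is a disk, we use the reflection in $L$ and take $E=\emptyset$.

Let $h$ be entire. Since $L$ and the data are analytic, the solution $u$ of
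\eqref{1.1} is harmonic in a neighborhood of $\ov G$. Write $u=F(z)+H(\bar z)$ near
a point of $L$. By the identity theorem,
\[
h\big(z,\ov{\sigma(z)}\big)=F(z)+H\big(\ov{\sigma(z)}\big),\qquad
h\big(\sigma(z),\bar z\big)=F(\sigma(z))+H(\bar z)
\]
on the outer side of $L$, and addition gives \eqref{1.2}. The orbit of any
$z\in\C\setminus(E\cup\ov G)$ reaches $\ov G$ without passing through $\infty$.
Hence \eqref{1.2} defines $u(z)$ recursively. Induction on the number of steps
shows that $u$ is harmonic near every such $z$. \db

We conclude with the example mentioned after Theorem \ref{thm1.1}. Let $G$ be
the unit disk with the closed disks of radius $r$ about $\pm1/2$ removed. The
same recursion continues all solutions outside the union of a countable set and
the limit set of the group generated by the three reflections. The Hausdorff
dimension of this limit set tends to $0$ as $r\to0$, but $G$ is triply connected.

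\subsection{Proofs of the results from Section 2}

\noindent{\bf Proof of Theorem \ref{thm2.1}.} (a) The solutions for an ellipse
are polynomials. For an annulus centered at the origin, separation of variables
shows that they are finite linear combinations of $\log|z|$, $z^k$ and
$\bar z^k,\ k\in\Z$.

Conversely, suppose that the sets $E_h$ have no finite limit points, and that
$G$ is not a disk. Then $G$ satisfies condition {\it 3} of Theorem \ref{thm1.1}.
Let $\sigma$ and $\Lambda$ be as in the last part of its proof. If
$\infty\in\Lambda$, then $L$ is an ellipse or a pair of concentric circles.

Assume that $\infty\notin\Lambda$. The backward orbit $a_1,a_2,\ldots$ of $\infty$
then consists of distinct finite points, which accumulate at the finite points of
$\Lambda$. Let $u$ be the solution for $h=zw$, continued by \eqref{1.2}, so that
\[
u(z)=2\,{\rm Re}\big(\bar z\,\sigma(z)\big)-u(\sigma(z)).
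\]
The orbit of $\infty$ reaches $\ov G$, and is therefore not periodic. Hence
$b:=\sigma(\infty)$ is finite, $b\neq a_1$, and $u$ is harmonic near $b$. It
follows that $u(z)=2\,{\rm Re}(\bar b z)+O(1)$ as $z\to\infty$. Since $\bar\sigma$
has a simple pole at $a_1$, we obtain
\[
u(z)=2\,{\rm Re}\big((\bar a_1-\bar b)\,\sigma(z)\big)+O(1)
\qquad\mbox{as } z\to a_1.
\]
Thus $u$ is unbounded near $a_1$. For $k\ge2$, we have $u=-u\circ\sigma+O(1)$ near
$a_k$, and $\sigma$ is open. Hence $u$ is unbounded near every $a_k$. But $u=u_{zw}$
outside a closed countable set, so that $E_{zw}$ contains all $a_k$. This is a
contradiction.

(b) By (a), we need only exclude the annulus, which we center at the origin.
The solution for $h=zw$ is then $\alpha+\beta\log|z|$ with $\beta\neq0$. This gives
$F'(z)=\beta/(2z)$, which is impossible for a meromorphic $F$. Finally, a harmonic
rational function of $x$ and $y$ is $R(z,\bar z)$, where $R$ is rational and
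$\partial^2R/\partial z\partial w=0$. Hence $R(z,w)=F(z)+H(w)$ with rational $F$ and
$H$, and the last statement follows. \db

\noindent{\bf Proof of Theorem \ref{thm2.2}.} Suppose that $e_n(h)^{1/n}\to0$ for
every polynomial $h$, and let $P_n$ be the harmonic polynomials of best
approximation to a given $h$. Fix a closed disk of radius $r$ in $G$. By the
maximum principle, $|P_n-P_{n-1}|\le2e_{n-1}(h)$ on this disk. Estimating the
Fourier coefficients on its boundary, we obtain
\[
|P_n-P_{n-1}|\le2(2n+1)(R/r)^n\,e_{n-1}(h)
\]
on the concentric disk of any radius $R>r$. Therefore $P_n$ converge locally
uniformly in $\C$ to a harmonic function that solves \eqref{1.1}. By Theorem
\ref{thm2.1}(b), $G$ is the interior of an ellipse. \db

\begin{thebibliography}{99}

\bibitem{BEKS} S. R. Bell, P. Ebenfelt, D. Khavinson and H. S. Shapiro,
{\it On the classical Dirichlet problem in the plane with rational data},
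J. d'Analyse Math. {\bf 100} (2006), 157--190.
\bibitem{Be} A. Beurling, {\it Sur les fonctions limites quasi analytiques des
fractions rationnelles}, Eighth Scandinavian Math. Congress, Stockholm, 1934,
pp. 199--210.
\bibitem{Da} P. J. Davis, The Schwarz Function and its Applications, Carus
Math. Monographs 17, Math. Assoc. of America, 1974.
\bibitem{Eb} P. Ebenfelt, {\it Singularities encountered by the analytic
continuation of solutions to Dirichlet's problem}, Complex Variables {\bf 20}
(1992), 75--91.
\bibitem{EV} P. Ebenfelt and M. Viscardi, {\it On the solution of the Dirichlet
problem with rational holomorphic boundary data}, Comput. Methods Funct. Theory
{\bf 5} (2005), 445--457.
\bibitem{HS} L. J. Hansen and H. S. Shapiro, {\it Functional equations and
harmonic extensions}, Complex Variables {\bf 24} (1994), 121--129.
\bibitem{He} M. Heins, {\it On the Lindel\"of principle}, Ann. of Math.
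{\bf 61} (1955), 440--473.
\bibitem{KL} D. Khavinson and E. Lundberg, {\it The search for singularities of
solutions to the Dirichlet problem: recent developments}, CRM Proc. Lecture
Notes {\bf 51} (2010), 121--132.
\bibitem{KS} D. Khavinson and H. S. Shapiro, {\it Dirichlet's problem when the
data is an entire function}, Bull. London Math. Soc. {\bf 24} (1992), 456--468.
\bibitem{KSt} D. Khavinson and N. Stylianopoulos, {\it Recurrence relations for
orthogonal polynomials and algebraicity of solutions of the Dirichlet problem},
in ``Around the Research of Vladimir Maz'ya II,'' Springer, 2010, pp. 219--228.
\bibitem{LM} S.-Y. Lee and N. G. Makarov, {\it Topology of quadrature domains},
J. Amer. Math. Soc. {\bf 29} (2016), 333--369.
\bibitem{Lu} E. Lundberg, {\it Dirichlet's problem and complex lightning bolts},
Comput. Methods Funct. Theory {\bf 9} (2009), 111--125.
\bibitem{Ly} M. Lyubich, {\it Entropy properties of rational endomorphisms of
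the Riemann sphere}, Ergodic Theory Dynam. Systems {\bf 3} (1983), 351--385.
\bibitem{Mi} J. Milnor, Dynamics in One Complex Variable, 3rd ed., Princeton
Univ. Press, Princeton, 2006.
\bibitem{Pr} I. E. Pritsker, {\it Convergence of Julia polynomials},
arXiv:1307.5835.
\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge
Univ. Press, Cambridge, 1995.
\bibitem{Re} H. Render, {\it Real Bargmann spaces, Fischer decompositions, and
sets of uniqueness for polyharmonic functions}, Duke Math. J. {\bf 142} (2008),
313--352.
\bibitem{SZ} F. Shao and W. Zhan, {\it Proof of the planar Khavinson--Shapiro
conjecture}, arXiv:2608.29909.
\bibitem{Ti} A. Tikaradze, {\it On the Dirichlet problem in the plane with
polynomial data}, arXiv:2104.02007.

\end{thebibliography}
\end{document}
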